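\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Descent and global generation of line bundles\\ on torus quotients of flag varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $Y=G/P$ be a flag variety of a simply-connected semisimple complex group $G$, and let $T\subset P$ be a maximal torus. Kumar [K] determined which ample line bundles $\cL_P(\lambda)$, linearized by $G$, descend to $Y/\!/T$. We allow any closed subgroup $H\subset T$ and any linearization. Our main point is that a bundle which descends is already generated by its invariant sections, without passing to a power.

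Write $\pi$ for the restriction of weights to $H$, and $W_\Psi$ for the reflection group generated by a set of roots $\Psi$.

\paragraph*{Theorem 3.8} {\it Let $\cL=\cL_P(\lambda)\otimes\C_\chi$ be an ample $H$-linearized line bundle on $Y$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\cL$ descends to a line bundle on the GIT quotient $Y/\!/H$.
\item[(b)] For every set of roots $\Psi$ and every $\nu\in W\lambda$ such that $\chi_\R\in\pi_\R({\rm conv}\,W_\Psi\nu)$, we have $\chi\in\pi(\nu+\Z\Psi)$.
\item[(c)] At every semistable point, some $H$-invariant section of $\cL$ is nonzero.
\end{enumerate}
Then (c) $\Rightarrow$ (a) $\Leftrightarrow$ (b). If all simple factors of $G$ are of type $A,B,C,D$ or $G_2$, the three conditions are equivalent. For arbitrary $G$ they are equivalent whenever $\lambda$ satisfies $(*)$.}

\medskip
Here $(*)$ is the following condition, in which $m_0$ is an absolute constant.
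\begin{enumerate}
\item[$(*)$] For every Levi subsystem $\Theta$ of type $F_4,E_6,E_7$ or $E_8$, the number $\max_{\beta\in\Theta}\lambda(\beta^\vee)$ is either $0$ or at least $m_0$.
\end{enumerate}
It holds if every nonzero coefficient of $\lambda$ in the fundamental weights is at least $m_0$. In types $F_4$ and $E_6$ it excludes only finitely many $\lambda$. We do not know whether $(*)$ can be dropped, and we have not computed $m_0$.

For $H=T$ and $\chi=\mu$ dominant, (b) says: {\it whenever some $w\lambda-\mu$ is a nonnegative combination of linearly independent positive roots, the coefficients are integers} (Lemma 3.3).

\paragraph*{Corollary 3.9} {\it Let $\cN$ be a nef line bundle on a GIT quotient $Y/\!/H$. If all simple factors of $G$ are of type $A,B,C,D$ or $G_2$, then $\cN$ is globally generated. For arbitrary $G$, $\cN^{m}$ is globally generated for all $m\ge m_0$.}

\medskip
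For $H=T$ and $\chi=0$, the equivalence of (a) and (b) amounts to [K, Theorem 3.9]. For $G={\rm SL}_n$ and $H=T$, Howard [Ho] proved (c) whenever $\lambda-\chi$ is in the root lattice, and he showed that this statement fails for ${\rm SO}_5$. By Theorem 3.8, descent is the only obstruction in all classical types. Outside type $A$, the earlier results on generation known to us concern particular flag varieties and weights, e.g.\ [NPJ], [NS]. For $Y={\mathbb P}^n$, Corollary 3.9 is the familiar statement about projective toric varieties.

\section{Notation}

Fix a Borel subgroup $B$ with $T\subset B\subset P$. We write $\triangle$, $W$, $Q$, $\Lambda$, $\Lambda^+$ for the roots, Weyl group, root lattice, weight lattice and dominant weights. The simple roots $\alpha_i$ and fundamental weights $\omega_i$, $1\le i\le\ell$, are numbered as in Bourbaki. The space $\Lambda_\R$ carries a $W$-invariant inner product.

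Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, with extremal vectors $v_\nu$, $\nu\in W\lambda$. The bundle $\cL_P(\lambda)=G\times_P\C_{-\lambda}$ has space of sections $V(\lambda)^*$. For $g\in G$, let $S_\lambda(g)$ be the set of weights in which $gv_\lambda$ has a nonzero component, and let $\bar S_\lambda(g)$ be its convex hull.

Let $\widehat H$ be the character group of $H$. The restriction $\pi:\Lambda\to\widehat H$ induces $\pi_\R:\Lambda_\R\to\widehat H\otimes\R$. The image of $\chi\in\widehat H$ in $\widehat H\otimes\R$ is denoted by $\chi_\R$.

For $\Psi\subset\triangle$, let $G_\Psi$ be the connected group generated by the root subgroups of $\pm\Psi$, and put $C_\Psi(\nu)={\rm conv}(W_\Psi\nu)$. A {\it Levi subsystem} is a set $\Theta$ with $\Theta=\triangle\cap\R\Theta$. In this case $G_\Theta$ is semisimple and simply-connected.

We call $(\lambda,\mu)\in\Lambda^+\times\Lambda_\R$ {\it admissible} if
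$$\mu\in C_\Psi(\nu)\ \Longrightarrow\ \mu\in\nu+\Z\Psi\qquad\mbox{for all }\Psi\subset\triangle,\ \nu\in W\lambda .$$
It suffices to test sets with $\Psi=\triangle\cap\Z\Psi$. For a Levi subsystem $\Theta$, we call $(\nu_0,\mu)$ {\it $\Theta$-admissible} if the same implication holds for all $\Psi\subset\Theta$ and $\nu\in W_\Theta\nu_0$.

\section{Proofs}

The first two lemmas are essentially known; compare [GS], [Ho] and [K, Lemmas 3.2--3.6].

\begin{lemma} Let $S=S_\lambda(g)$.
\begin{enumerate}
\item[(a)] $S_{\lambda+\lambda'}(g)=S_\lambda(g)+S_{\lambda'}(g)$ for $\lambda'\in\Lambda^+$.
\item[(b)] For each face $F$ of $\bar S$, we have $S\cap F=S_\lambda(g')$ for some $g'$. The vertices of $\bar S$ lie in $W\lambda$.
\item[(c)] For each vertex $\nu$ there is $\Psi\subset\triangle$ with $gv_\lambda\in\C^*G_\Psi v_\nu$, $S\subset C_\Psi(\nu)$ and $\Z(S-S)=\Z\Psi$. If $S\ne\{\nu\}$, some root $\beta$ satisfies $(\nu,\beta)>0$ and $\nu-\beta\in S$.
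\item[(d)] If $\dim\bar S=\ell$, no $S_{\omega_i}(g)$ is a single point.
\end{enumerate}
\end{lemma}

\pf Part (a) follows from $gv_{\lambda+\lambda'}=gv_\lambda\otimes gv_{\lambda'}$. For (b), take the limit of $[gv_\lambda]$ in the closed orbit $G[v_\lambda]$ under a cocharacter defining $F$.

For (c), the Bruhat decomposition gives
$$[gv_\lambda]=\Bigl[\exp\Bigl(\sum_{\beta\in\Phi}x_{-\beta}\Bigr)v_\nu\Bigr],$$
with uniquely determined nonzero root vectors $x_{-\beta}$ and with $(\nu,\beta)>0$ on $\Phi$. The stabilizer of this point in $T$ is the common kernel of $\Phi$, and also that of $S-S$. Hence $\Z\Phi=\Z(S-S)$. Take $\Psi=\triangle\cap\Z\Phi$. The $G_\Psi$-module generated by $v_\nu$ is irreducible with extremal weight $\nu$, so $S\subset C_\Psi(\nu)$. If $\beta\in\Phi$ minimizes $(\nu,\beta)$, the component of weight $\nu-\beta$ is $x_{-\beta}v_\nu\ne0$.

For (d), if $S_{\omega_i}(g)=\{w\omega_i\}$, then $\dot w^{-1}g$ stabilizes $[v_{\omega_i}]$. Hence $w^{-1}S\subset\lambda+\sum_{j\ne i}\Z\alpha_j$. \qed

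Let $F$ be a face of $\bar S$ with vertex $\nu$. By (b) and (c), $F$ spans $\nu+\R\Theta$ for a Levi subsystem $\Theta=\Theta_F$, and $F\subset C_\Theta(\nu)$. Restriction of weights identifies $S\cap F$ with a set of the form $S_{\lambda'}(g')$ for the group $G_\Theta$. Under this identification, $\Theta$-admissibility becomes admissibility. Condition $(*)$ passes from $\lambda$ to $\lambda'$.

\begin{lemma} Let $\cL=\cL_P(\lambda)\otimes\C_\chi$ be ample and let $S=S_\lambda(g)$.
\begin{enumerate}
\item[(a)] Some invariant section of $\cL$ is nonzero at $gP$ iff $\chi\in\pi(S)$.
\item[(b)] The point $gP$ is semistable iff $\chi_\R\in\pi_\R(\bar S)$.
\item[(c)] Let $s\in S$. The stabilizer of $gP$ in $H$ acts trivially on the fiber of $\cL$ iff $\chi\in\pi(s+\Z(S-S))$.
\end{enumerate}
\end{lemma}

\pf The invariant sections form the dual of the $\chi$-weight space of $H$ in $V(\lambda)$. This gives (a). Applying it to the powers of $\cL$ and using Lemma 3.1(a) gives (b). The stabilizer is the common kernel of $\pi(S-S)$, and it acts on the fiber through $\chi-\pi(s)$. This gives (c). \qed

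\begin{lemma} Let $\mu$ be dominant. Then $(\lambda,\mu)$ is admissible iff, in every relation $w\lambda-\mu=\sum c_j\beta_j$ with $c_j\ge0$ and linearly independent positive roots $\beta_j$, all $c_j$ are integers.
\end{lemma}

\pf Let $\Psi=\triangle\cap\Z\Psi$, let $\Psi^+$ be its set of positive roots, and let $\nu^+$ be the $\Psi^+$-dominant element of $W_\Psi\nu$. Then $\nu^+-\nu\in\Z_{\ge0}\Psi^+$. Moreover, $\mu\in C_\Psi(\nu)$ iff $\nu^+-\mu\in\R_{\ge0}\Psi^+$. For the `only if' part, take $\Psi=\triangle\cap\sum\Z\beta_j$. For the `if' part, apply Carath\'eodory's theorem to $\nu^+-\mu$. \qed

We now describe $S_\lambda(g)$ for $G$ of type $B_\ell$, $C_\ell$ or $D_\ell$, using the spinor model familiar from skew Howe duality [Hw]. Write $\lambda=\sum\lambda_i\epsilon_i\neq0$ in the usual coordinates. In type $D$ we assume $\lambda_\ell\ge0$, which can be arranged by the diagram automorphism.

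In types $C$ and $D$, let $V=V_1\oplus\dots\oplus V_\ell$ be the standard module, where $V_i$ has a basis $e_i,e_{-i}$ of weights $\pm\epsilon_i$. In type $B$ we add a trivial orthogonal summand to the standard module. Then $V=V_0\oplus\dots\oplus V_\ell$, where $V_0$ is a nondegenerate plane of weight zero. Fix a nonzero isotropic $e_0\in V_0$.

Put $k=2\lambda_1$. Let $X$ be a $k$-dimensional space with a nondegenerate form of the same symmetry as that of $V$. Choose a basis with $(f_a,f_{k+1-a})=1$ for $a\le (k+1)/2$ and $(f_a,f_b)=0$ for $a+b\ne k+1$. Then $\V=V\otimes X$ is an orthogonal space of even dimension. It is the orthogonal sum of the spaces $\V_i=V_i\otimes X$.

For $a\le(k+1)/2$, put
$$U_a=g\,\langle e_i:\ 1\le i\le\ell,\ \lambda_i\ge k/2+1-a\rangle ,$$
where $e_0$ is added to the spanning set if $G$ has type $B$ and $a=(k+1)/2$. Put $U_{k+1-a}=U_a^\perp$. Then $U_1\subset\dots\subset U_k$, and
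$$L=\bigoplus_a U_a\otimes f_a$$
is a Lagrangian (i.e., maximal isotropic) subspace of $\V$.

Let $\mu\in\lambda+Q$ with all $|\mu_i|\le k/2$, and put $\mu_{-i}=-\mu_i$. A Lagrangian $M=\bigoplus M_i$, with $M_i\subset\V_i$, is {\it of type $\mu$} if for $i\ge1$
$$M_i=e_i\otimes X_i+e_{-i}\otimes X_{-i},\qquad X_{-i}=X_i^\perp,\qquad \dim X_{\pm i}=k/2-\mu_{\pm i}.$$
In type $B$, $M_0$ is an arbitrary Lagrangian of $\V_0$.

\begin{lemma} We have $\mu\in S_\lambda(g)$ iff $L\cap M=0$ for some $M$ of type $\mu$.
\end{lemma}

\pf The group $G$ acts on the spinor module ${\mathbb S}=\bigotimes{\mathbb S}_i$ of $\V$. For $i\ge1$ we have ${\mathbb S}_i=\bigwedge(e_i\otimes X)$, and $T$ acts in degree $p$ with weight $(p-k/2)\epsilon_i$. It acts trivially on ${\mathbb S}_0$. So the weight space ${\mathbb S}_{-\mu}$ is spanned by the pure spinors of the Lagrangians of type $\mu$.

The Lagrangian $g^{-1}L$ is $B$-stable and of type $-\lambda$. Its pure spinor is therefore a highest weight vector $v_\lambda$, and the pure spinor of $L$ is $gv_\lambda$. The invariant form on ${\mathbb S}$ pairs ${\mathbb S}_\mu$ perfectly with ${\mathbb S}_{-\mu}$. Two pure spinors have nonzero pairing iff their Lagrangians intersect in $0$ [C, Chapter III]. \qed

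The next proposition is the main step. Its proof starts by differentiating a generic intersection, as Schofield [S] does for quivers. Step 4 is in the spirit of Lov\'asz's work on matroid parity [L].

\begin{proposition} Let $G$ be of type $B$, $C$ or $D$, let $\lambda$ be as above, and let $S=S_\lambda(g)$. Suppose that $\mu\in(\lambda+Q)\cap\bar S$, that $\mu\notin S$, and that $\mu+\Z\beta$ meets $S$ for every root $\beta$. Then:
\begin{enumerate}
\item[(i)] $G$ is of type $B$ or $D$, all $\lambda_i$ are integers, and one of them equals $1$;
\item[(ii)] in type $B$, at least three of $\mu_1,\dots,\mu_\ell$ vanish;
\item[(iii)] in type $D$, at least four of them vanish, and $\lambda_\ell=0$.
\end{enumerate}
\end{proposition}

\pf The Lagrangians of $\V$ form two connected families, distinguished by the parity of $\dim(L\cap M)$. Changing one $\mu_i$ by $1$ changes the family of $M$. In types $C$ and $D$, the coordinates of $\mu-s$ have even sum for $s\in S$. So by Lemma 3.4, $\dim(L\cap M)$ is even for all $M$ of type $\mu$. In type $B$ we achieve the same by restricting $M_0$ to one family. The resulting $M$ form an irreducible variety $\cF$, which is a product indexed by $i$.

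Put $K=L\cap M$. Let $\cF^o\subset\cF$ be the dense open set on which $\dim K$ is minimal and on which the projections of $K$ to all sums of the spaces $e_{\pm i}\otimes X$ ($i\ge1$) and $\V_0$ have their generic ranks. From now on $M\in\cF^o$. Since $\mu\notin S$, we have $\dim K\ge2$.

Let $p_i:K\to\V_i$ be the projection. For $i\ge1$, let $p_i^\pm$ be its components in $e_{\pm i}\otimes X$. Let $I$ consist of those $i\ge1$ for which both $p_i^\pm$ are nonzero, together with $0$ if $G$ has type $B$ and $p_0\ne0$.

\medskip\noindent
{\bf Step 1.} {\it For $i\in I$, $p_i$ has rank one.}

Suppose that $\xi\in{\mathfrak{so}}(\V)$ generates a one-parameter group preserving $\cF$. Any $u\in K$ extends to a holomorphic curve $u(t)\in L\cap e^{t\xi}M$. Then $\dot u(0)\in L$ and $\dot u(0)-\xi u\in M$. Hence $(\xi u,u')=0$ for all $u'\in K$.

Taking $\xi\in{\mathfrak{so}}(\V_0)$ gives $p_0u\wedge p_0u'=0$. For $i\ge1$, taking $\xi\in{\mathfrak{gl}}(e_i\otimes X)\subset{\mathfrak{so}}(\V_i)$ gives
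$$p_i^+u\otimes p_i^-u'=p_i^+u'\otimes p_i^-u .$$
Choose $u'$ with both $p_i^\pm u'\ne0$. Then $p_iu\in\C\,p_iu'$ for all $u$, as claimed.

For $i\in I$ we write $p_iu=c_i(u)\psi_i$, with $c_i\in K^*$ and $\psi_i\in\V_i$.

\medskip\noindent
{\bf Step 2.} {\it The forms $c_i$, $i\in I$, span $K^*$.}

Suppose not. Then there is a set $J\subset\{\pm1,\dots,\pm\ell\}$, containing no pair $\pm i$, such that $L$ meets $\bigoplus_{j\in J}e_j\otimes X_j$ nontrivially for generic, hence for all, $(X_j)_{j\in J}$. Let $A_j$ be the image of $e_j\otimes X$ in $\V/L$.

By Rado's theorem [R], one can choose $n_j$ vectors in each $A_j$, all linearly independent, iff $\sum_{J'}n_j\le\dim\sum_{J'}A_j$ for all $J'\subset J$. So some $J'$ satisfies
$$\sum_{j\in J'}(k/2-\mu_j)>\dim\sum_{j\in J'}A_j .$$
By Lemma 3.4, every $s\in S$ satisfies $\sum_{J'}(k/2-s_j)\le\dim\sum_{J'}A_j$. This contradicts $\mu\in\bar S$.

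\medskip\noindent
{\bf Step 3.} {\it $G$ is not of type $C$, $\dim K=2$, and the $c_i$ are pairwise independent.}

Let $i\ne j$ be positive. Some Lagrangian of type $\mu+c(\epsilon_i+\epsilon_j)$, $c\in\Z$, is transversal to $L$. In type $B$, parity forces its component in $\V_0$ to lie in the chosen family. Hence $L\cap\bigoplus_{h\ne i,j}M_h=0$ for generic $M\in\cF$. In other words, $p_i\oplus p_j$ is injective on $K$.

In the same way, the root $\epsilon_i$ shows that $p_i\oplus p_0$ is injective in type $B$, and the root $2\epsilon_i$ shows that $p_i$ is injective in type $C$. By Step 2, $|I|\ge\dim K\ge2$. The claim now follows from Step 1.

\medskip
Fix $i\in I$ with $i\ge1$. Let $N\subset\V_i$ be the span of the lines $\C\psi_i$, as $M$ ranges over $\cF^o$.

\medskip\noindent
{\bf Step 4.} {\it $N$ is isotropic.}

Let $M,M'\in\cF^o$. Suppose first that they differ only in one factor $j\in I\setminus\{i\}$. A nonzero $u\in\ker c_j$ then lies in both $K$ and $K'$, and $c_i(u)\ne0$. So $\C\psi_i=\C\psi_i'$.

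Suppose next that they agree in all the factors $j\in I\setminus\{i\}$. Let $u\in K$ and $u'\in K'$. For $h\ne i$, the vectors $p_hu$ and $p_hu'$ lie in a common isotropic space: $M_h$ if $h\in I$, and one of $e_h\otimes X$, $e_{-h}\otimes X$, $0$ otherwise. Since $(u,u')=0$, we get $(\psi_i,\psi_i')=0$.

For a generic pair $(M,M')$, every Lagrangian obtained by mixing their factors lies in $\cF^o$. The two cases together give $(\psi_i,\psi_i')=0$ for such pairs, and so for all pairs by continuity.

\medskip\noindent
{\bf Step 5.} {\it Assertion (i) holds, $\mu_i=0$, and $\lambda_\ell=0$ in type $D$.}

Let $R\subset{\rm O}(X)$ be the stabilizer of $L$. It acts on $\V_0$ with determinant $1$, so it preserves $\cF^o$, and hence $N$. Because the $U_a$ are nested, $R$ contains the Borel subgroup of ${\rm SO}(X)$ preserving all the spaces $\langle f_a,\dots,f_k\rangle$. Its torus gives $N=\bigoplus N_a\otimes f_a$ with $N_a\subset V_i$. Its root vectors give
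$$N_a\subset N_b\qquad\mbox{for }a<b,\ a+b\ne k+1. \leqno{(1)}$$
By Step 4, $N_a\perp N_{k+1-a}$.

Now $N$ is not contained in any space $e_i\otimes X'+e_{-i}\otimes X'^\perp$. Indeed, a generic $X_i$ would then satisfy both $X_i\cap X'\ne0$ and $X_i^\perp\cap X'^\perp\ne0$, which is impossible. Apply this to $X'=\langle f_a:N_a\not\subset\C e_{-i}\rangle$. We obtain an index $a$ with $N_a\not\subset\C e_{-i}$ and $N_{k+1-a}\not\subset\C e_i$. Being orthogonal in the plane $V_i$, these two spaces are distinct non-isotropic lines.

By (1), no index lies strictly between $a$ and $k+1-a$. So $k=2r$ is even, and the two lines are $N_r$ and $N_{r+1}$. In particular the coordinates of $\lambda$ are integers. Also $N_b\subset N_r\cap N_{r+1}=0$ for $b<r$. Thus the generic $X_i$ and $X_{-i}$ both meet the $(r+1)$-dimensional space $\langle f_r,\dots,f_k\rangle$ nontrivially. Both therefore have dimension at least $r$, so $\mu_i=0$.

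If $U_r=U_{r+1}$, the isometry exchanging $f_r$ and $f_{r+1}$ lies in $R$, and forces $N_r=N_{r+1}$. So $U_r$ is not Lagrangian, which in type $D$ means $\lambda_\ell=0$. If $r>1$ and $U_{r-1}=U_r$, the isometry exchanging $f_{r-1},f_r$ and $f_{r+1},f_{r+2}$ forces $N_{r-1}=N_r$, which is again false. So some $\lambda_j$ equals $1$.

\medskip\noindent
{\bf Step 6.} {\it $|I|\ge4$.}

Take $M$ generic. By Step 5, the $f_r$-component of $\psi_i$ is non-isotropic for every $i\in I\setminus\{0\}$. The $f_r$-component of any $u\in K$ lies in the isotropic space $U_r$. Hence
$$\sum_{i\in I}q_ic_i^2=0,\qquad q_i\ne0\ \mbox{ for }i\ge1 .$$
The squares of at most three pairwise independent linear forms are linearly independent. So $|I|\ge4$, and (ii) and (iii) follow from Step 5. \qed

\begin{proposition} For each simple $G$ there is a finite set ${\cal E}\subset\Lambda^+$ with the following property. Let $\lambda\notin{\cal E}$, let $S=S_\lambda(g)$ with $\dim\bar S=\ell$, and let $\mu\in\Lambda\cap\bar S$. If $\mu+\Z_{\ge0}\beta$ meets $S$ for every root $\beta$ with $(\mu,\beta)\ge0$, then $\mu\in S$.
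\end{proposition}

\pf There are only finitely many possibilities for the sets $S_i=S_{\omega_i}(g)$, so by Lemma 3.1(a) we may fix $g$. The monoid $\Sigma=\{(\lambda,\mu):\mu\in S_\lambda(g)\}$ is generated by the pairs $(\omega_i,s)$, $s\in S_i$. The lattice points of the cone $\R_{\ge0}\Sigma$ are covered by finitely many translates of $\Sigma$.

Suppose that there are infinitely many counterexamples $z_n=(\lambda^{(n)},\mu^{(n)})$. Passing to a subsequence, we can write
$$z_n=h+\sum_{a\in{\cal A}}m_{a,n}\,a,\qquad m_{a,n}\to\infty,$$
with $h$ fixed and ${\cal A}$ a nonempty set of generators. For $y\in\Z_{\ge0}{\cal A}$ we have $z_n+y\notin\Sigma$, since otherwise $z_{n'}\in\Sigma$ for large $n'$.

Let ${\cal A}'$ be the set of generators in the smallest face of the cone containing ${\cal A}$. For $a\in{\cal A}'$, the set $a+\Sigma$ meets $\Z_{\ge0}{\cal A}$. So $z_n+ca\notin\Sigma$ for all integers $c\ge0$. It follows that, for any root $\beta$,
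$$(\omega_i,s)\in{\cal A}',\ \ s-\beta\in S_i\quad\Longrightarrow\quad(\mu^{(n)},\beta)<0. \leqno{(1)}$$
Indeed, otherwise $(\lambda^{(n)},\mu^{(n)}+c\beta)\in\Sigma$ for some $c\ge0$, and adding $c(\omega_i,s-\beta)$ gives $z_n+c(\omega_i,s)\in\Sigma$.

There are an index set $J$ and a linear form $\eta$ such that ${\cal A}'$ consists of the pairs $(\omega_i,s)$ with $i\in J$ and $s\in S_i\cap F_i$, where $F_i$ is the face of $\bar S_i$ on which $\eta$ is maximal. If some $F_i$, $i\in J$, is not a point, then by Lemma 3.1 two elements of $S_i\cap F_i$ differ by a root $\beta$. Then (1) applies to both $\beta$ and $-\beta$, which is absurd.

So these $F_i$ are points. Take the limit $\dot wB$ of $gB$ under a regular cocharacter with direction close to $\eta$. Then $F_i=\{w\omega_i\}$ for all $i\in J$. Choose $(\omega_i,w\omega_i)\in{\cal A}$. By Lemma 3.1(c),(d), some root $\beta$ has $(w\omega_i,\beta)>0$ and $w\omega_i-\beta\in S_i$. The root $w^{-1}\beta$ is positive, so $(w\omega_j,\beta)\ge0$ for all $j$. Hence $(\mu^{(n)},\beta)\to+\infty$, contradicting (1). \qed

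Let $m_0$ be a positive integer larger than all $\lambda(\beta^\vee)$ with $\lambda\in{\cal E}$ and $\beta\in\triangle$, for the four types $F_4,E_6,E_7,E_8$. This is the constant in $(*)$.

\begin{theorem} Let $\lambda$ satisfy $(*)$ and let $(\lambda,\mu)$ be admissible. Then, for every $g\in G$,
$$\mu\in\bar S_\lambda(g)\ \Longrightarrow\ \mu\in S_\lambda(g).$$
\end{theorem}

\pf We use induction on the rank, first for groups with only classical factors and then for all groups. Rank zero is trivial. Put $S=S_\lambda(g)$. Taking $\Psi=\triangle$ shows that $\mu\in\lambda+Q$.

If $G$ is a product, so is $S$. Admissibility passes to each factor, as one sees by including in $\Psi$ all roots of the other factors. So let $G$ be simple. If $\mu$ lies in a face $F$ of dimension less than $\ell$, we apply the induction hypothesis to $G_{\Theta_F}$. We may thus assume that $\dim\bar S=\ell$ and that $\mu$ is an interior point. Replacing $g$ by $\dot wg$, we may also assume that $\mu$ is dominant. We claim:
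$$\mu+\Z_{>0}\beta\ \mbox{ meets $S$ for every root $\beta$ with }(\mu,\beta)\ge0. \leqno{(1)}$$

Let $c>0$ be the largest real number with $\mu'=\mu+c\beta\in\bar S$. Let $F$ be a facet containing $\mu'$, let $\nu_0$ be a vertex of $F$, and put $\Theta=\Theta_F$. Then $\beta\notin\R\Theta$. Suppose that $\mu'\in C_\Psi(\nu)$, with $\Psi\subset\Theta$ and $\nu\in W_\Theta\nu_0$. Since $\mu'(\beta^\vee)\ge2c$, the point $\mu$ lies between $\mu'$ and $s_\beta\mu'$. So $\mu\in C_{\Psi\cup\{\beta\}}(\nu)$, and admissibility gives
$$(\mu'-\nu)-c\beta\in\Z\Psi\oplus\Z\beta .$$
Hence $\mu'\in\nu+\Z\Psi$, that is, $(\nu_0,\mu')$ is $\Theta$-admissible. The case $\Psi=\Theta$ shows that $c\in\Z$. By induction $\mu'\in S$, which proves (1).

We now treat the types separately.

\medskip\noindent
{\bf a) $A_\ell$:} By [Ho], $S=\bar S\cap(\lambda+Q)$.

\medskip\noindent
{\bf b) $C_\ell$ $(\ell\ge2)$:} Apply (1) and Proposition 3.5.

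\medskip\noindent
{\bf c) $B_\ell$ $(\ell\ge3)$ and $D_\ell$ $(\ell\ge4)$:} Suppose that $\mu\notin S$. By (1), the conclusions of Proposition 3.5 hold. Since $\mu$ is interior and all coordinates are integers,
$$\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j-1\qquad(1\le j\le\ell). \leqno{(2)}$$

Assume first that $\lambda_\ell=0$. Let $\lambda_p=1$ be the last nonzero coordinate of $\lambda$, and put
$$\nu=(\lambda_1,\dots,\lambda_{p-1},0,\dots,0,1,0)\in W\lambda .$$
Let $\Psi$ consist of $\pm\epsilon_{\ell-1}\pm\epsilon_\ell$ and all roots in the span of $\epsilon_1,\dots,\epsilon_{\ell-2}$. By (2), the partial sums of $\nu-\mu$ are nonnegative. In type $D$ we have $\mu_{\ell-3}=\mu_{\ell-2}=0$, so also
$$\sum_{j\le\ell-3}(\nu_j-\mu_j)-(\nu_{\ell-2}-\mu_{\ell-2})\ge\nu_{\ell-3}-\nu_{\ell-2}\ge0 .$$
Thus $\nu-\mu\in\R_{\ge0}\Psi^+$, and so $\mu\in C_\Psi(\nu)$. But the last two coordinates of $\nu-\mu$ are $(1,0)$, so $\nu-\mu\notin\Z\Psi$. This contradicts admissibility.

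If $\lambda_\ell\ne0$, then $G$ has type $B$ and $\lambda_\ell=1$. There is a set $J\subset\{\ell-2,\ell-1,\ell\}$ with $|J|\ge2$ and $\sum_J\lambda_j$ odd. Let $\Psi$ consist of the long roots supported on $J$ and all roots supported off $J$. By (2) and $\mu_{\ell-2}=\mu_{\ell-1}=\mu_\ell=0$, we have $\mu\in C_\Psi(\lambda)$. But $\lambda-\mu\notin\Z\Psi$, again a contradiction.

\medskip\noindent
{\bf d) $G_2$:} Write $\lambda=n_1\omega_1+n_2\omega_2$ and $\lambda-\mu=b_1\alpha_1+b_2\alpha_2$.

Suppose first that $b_i\le n_i$ for some $i$. Then $\omega_i\in S_{\omega_i}(g)$. Otherwise the coefficient of $\alpha_i$ in $\lambda-s$ would be at least $n_i$ for all $s\in S$, and $\mu$ would not be interior. By Lemma 3.1(c),(d), $\omega_i-\beta\in S_{\omega_i}(g)$ for some positive root $\beta$. By (1) and Lemma 3.1(a), $\mu+c\omega_i\in S_{\lambda+c\omega_i}(g)$ for some $c>0$.

On $G/B$, multiplication by the $c$-th power of the section dual to $v_{\omega_i}$ gives an injection
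$$(V(\lambda)_\mu)^*\to(V(\lambda+c\omega_i)_{\mu+c\omega_i})^* .$$
Both spaces have the same dimension. Indeed, in the standard presentation of $V(\lambda)$ over $U({\mathfrak n}^-)$, the relation $x_{-\alpha_i}^{n_i+1}v_\lambda=0$ does not affect the weight $\mu$, and the other relation does not depend on $n_i$. So the injection is onto, and $\mu\in S$.

Now suppose that $b_1>n_1$ and $b_2>n_2$. Dominance of $\mu$ gives $b_2<b_1<3b_2$. Let $(a_1,a_2)$ be the coordinates of some $w\lambda-\mu$ in the simple roots, and assume $a_1,a_2\ge0$. Lemma 3.3 gives the following.
$$\begin{array}{l|l|l}
\mbox{range}&\mbox{roots used}&\mbox{conclusion}\\ \hline
a_1\le3a_2&(3,1),(0,1)&3\mid a_1\\
a_1\le2a_2&(2,1),(0,1)&2\mid a_1\\
a_1\ge2a_2&(3,2),(1,0)&2\mid a_2\\
a_2\le a_1\le3a_2&(3,1),(1,1)&2\mid a_1-a_2
\end{array}$$
So $6\mid a_1$ if $a_1\le3a_2$, and $2\mid a_2$ if $a_2\le a_1$. Apply this to $(b_1,b_2)$, $(b_1-n_1,b_2)$ and $(b_1,b_2-n_2)$. We find that $6$ divides $b_1,n_1$ and that $2$ divides $b_2,n_2$. Hence $\lambda,\mu\in\Z6\alpha_1+\Z2\alpha_2$.

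View $G$ as the fixed group of triality $\sigma$ in ${\rm Spin}_8$, whose root lattice we denote by $\tilde Q$. The unique $\sigma$-invariant lifts $\tilde\lambda,\tilde\mu$ of $\lambda,\mu$ lie in $2\tilde Q$. For every set $\Psi$ of roots of $D_4$, the torsion subgroup of $\tilde Q/\Z\Psi$ has order at most $2$. So $(\tilde\lambda,\tilde\mu)$ is admissible. The set $S_{\tilde\lambda}(g)$ is $\sigma$-stable and restricts onto $S$. Averaging over $\sigma$ a point of its convex hull lying above $\mu$, we get $\tilde\mu\in\bar S_{\tilde\lambda}(g)$. The theorem for $D_4$ gives $\tilde\mu\in S_{\tilde\lambda}(g)$, and so $\mu\in S$.

\medskip\noindent
{\bf e) $F_4,E_6,E_7,E_8$:} Since $\dim\bar S=\ell$, we have $\lambda\ne0$. So $(*)$ gives $\lambda\notin{\cal E}$. Apply (1) and Proposition 3.6. \qed

We shall use Kempf's descent lemma [DN, Th\'eor\`eme 2.3]: $\cL$ descends iff the stabilizer of every semistable point acts trivially on the fiber of $\cL$ at that point.

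\begin{theorem} For the conditions stated in the introduction, (c) $\Rightarrow$ (a) $\Leftrightarrow$ (b). If $\lambda$ satisfies $(*)$, then also (b) $\Rightarrow$ (c). In particular, all three are equivalent if the simple factors of $G$ are of type $A,B,C,D$ or $G_2$.
\end{theorem}

\pf Kempf's lemma and Lemma 3.2 give (c) $\Rightarrow$ (a). Together with Lemma 3.1(c), they give (b) $\Rightarrow$ (a).

Assume (a), and let $\chi_\R\in\pi_\R(C_\Psi(\nu))$ with $\nu=w\lambda$. For generic $g\in G_\Psi\dot w$ we have $W_\Psi\nu\subset S_\lambda(g)\subset\nu+\Z\Psi$. So $gP$ is semistable, and Lemma 3.2(c) gives $\chi\in\pi(\nu+\Z\Psi)$. This is (b).

Finally, assume (b) and $(*)$. Let $gP$ be semistable and put $S=S_\lambda(g)$. Choose a vertex $\mu$ of the polytope $\bar S\cap\pi_\R^{-1}(\chi_\R)$. Let $F$ be the face of $\bar S$ containing $\mu$ in its relative interior, let $\nu_0$ be a vertex of $F$, and put $\Theta=\Theta_F$. By the choice of $\mu$, the map $\pi_\R$ is injective on $\R\Theta$.

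Suppose that $\mu\in C_\Psi(\nu)$, with $\Psi\subset\Theta$ and $\nu\in W_\Theta\nu_0$. By (b), $\chi=\pi(\mu')$ for some $\mu'\in\nu+\Z\Psi$. Injectivity forces $\mu'=\mu$. Thus $(\nu_0,\mu)$ is $\Theta$-admissible, and the case $\Psi=\Theta$ shows that $\mu\in\Lambda$ and $\pi(\mu)=\chi$. Theorem 3.7 for $G_\Theta$ gives $\mu\in S$. Now (c) follows from Lemma 3.2(a). \qed

\begin{corollary} Let $\cN$ be a nef line bundle on $Z=Y/\!/H$. Then $\cN^m$ is globally generated for all $m\ge m_0$. If the simple factors of $G$ are of type $A,B,C,D$ or $G_2$, then $\cN$ itself is globally generated.
\end{corollary}

\pf A GIT quotient of a variety of Fano type, for an ample linearization, is again of Fano type [BGLM]. By the base point free theorem [KM, Theorem 3.3], we can therefore choose $n\ge1$ such that $\cN^n$ and $\cN^{n+1}$ are globally generated.

Write $\cN={\cal O}(D)$ and let $q:Y^{ss}\to Z$ be the quotient map. Add to the closure of $q^*D$ a large multiple of the divisorial part of $Y\setminus Y^{ss}$. The resulting $H$-invariant divisor defines a linearized bundle $\cL'$ extending $q^*\cN$. All sections of $\cN^n$ and $\cN^{n+1}$ extend to invariant sections of the corresponding powers of $\cL'$. Hence $\cL'=\cL_P(\lambda')\otimes\C_{\chi'}$ with $\lambda'$ dominant. We regard it as an ample bundle on a flag variety $Y'=G/P'$, $P'\supset P$, with quotient $Z'$.

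The set $Y^{ss}$ maps onto a dense subset of $(Y')^{ss}$. Since $Z$ is projective, the induced map $Z\to Z'$ is surjective. Whether an invariant section vanishes at a semistable point depends only on the image of that point in $Z'$. So at every point of $(Y')^{ss}$, both $(\cL')^n$ and $(\cL')^{n+1}$ have a nonvanishing invariant section. The stabilizers thus act trivially on the fibers of $\cL'$, and $\cL'$ descends to $Z'$.

By Theorem 3.8, the invariant sections of $(\cL')^m$ have no common zero on $Y^{ss}$ whenever $m\lambda'$ satisfies $(*)$. They restrict to sections of $\cN^m$. \qed

\begin{remark}\rm
(a) Global generation cannot be replaced by very ampleness. For ${\rm Gr}(3,6)/\!/T$, the descent of $\cL_P(2\omega_3)$ defines a double cover of ${\mathbb P}^4$ [DO].

(b) The implication (a) $\Rightarrow$ (c) does not hold point by point. In type $D_4$, take $\lambda=\epsilon_1+\epsilon_2$, $H=T$ and $\chi=0$, and normalize $(e_i,e_{-i})=1$. Let $c_1,\dots,c_4$ be pairwise independent linear forms on $\C^2$ with $\sum c_i^2=0$. The isotropic plane $\{\sum c_i(u)(e_i+e_{-i}):u\in\C^2\}$ has $S=\triangle$. It is stable and its stabilizer acts trivially on the fiber, yet every invariant section of $\cL$ vanishes there. This also shows that the exceptional case of Proposition 3.5 occurs.

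(c) Condition $(*)$ enters only in case e) of Theorem 3.7. To remove it for all $G$, it would suffice to check that theorem for the finitely many weights in the four sets ${\cal E}$. We have not done so.
\end{remark}

\end{document}
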